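\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{A Simpler Algorithm for Fully Dynamic Edge Connectivity\\ in $\tilde{O}(n^{12/13})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fully dynamic edge connectivity problem asks for the minimum cut value $\lambda_G$ of an $n$-vertex graph $G$ while edges are inserted and deleted.
Kenneth-Mordoch and Krauthgamer recently solved it in simple graphs with randomized worst-case update and query time $\tO(n^{12/13})$.
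They use an algorithm of de Vos and Christiansen when $\lambda_G<n^{1/13}$, and design a new one for all larger values.
We give a simpler proof of their theorem by replacing the second algorithm.
Ours views the $2$-respecting cuts of a tree as a sum of rectangles, and keeps the graph sparse by recomputing static certificates on the schedule of a binary counter.
It needs no dynamic spanning forests, no cut-query oracles, and no structural analysis of $2$-respecting cuts.
The same proof gives randomized worst-case update time $\tO(n)$ in unweighted multigraphs.
\end{abstract}

\section{Introduction}

A graph $G$ has \emph{edge connectivity} $\lambda_G$ if its smallest cut is crossed by $\lambda_G$ edges.
We study this quantity in the fully dynamic model, where $G$ has $n$ fixed vertices and each \emph{update} inserts or deletes one edge.
We seek worst-case time bounds, meaning bounds that hold for each individual update, and write $\tO(\cdot)$ to suppress polylogarithmic factors.

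Two lines of work address polynomially large connectivity.
The first maintains greedy tree packings and is fast when $\lambda_G$ is small.
It began with Thorup~\cite{Tho07}, and de Vos and Christiansen~\cite{dVC25} brought its update time down to $\tO(\lambda_{\max}^{5.5}\sqrt n)$, where $\lambda_{\max}$ is an upper bound on $\lambda_G$.
The second contracts a simple graph to a smaller one.
It gives time $\tO(n)$ for every $\lambda_G$~\cite{GHN+23,HKMR25,KK26a}, and sublinear time once $\lambda_G$ is somewhat above $\sqrt n$~\cite{KK26a}.

Kenneth-Mordoch and Krauthgamer~\cite{KK26b} closed the gap between the two, obtaining time $\tO(n^{12/13})$ for all $\lambda_G$.
They invoke~\cite{dVC25} below $n^{1/13}$, so the content of their proof is the range $\lambda_G\ge n^{1/13}$.
There they make the minimum cut algorithm of Mukhopadhyay and Nanongkai~\cite{MN20} dynamic, and run it on a sparsifier that is extracted from a dynamic cutset structure.
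We show that this range can be handled by elementary means.

\subsection{Results}

Our main contribution is a new proof of the following theorem.

\begin{theorem}[Theorem 1.1 of \cite{KK26b}]\label{thm:main}
The edge connectivity of a fully dynamic simple graph on $n$ vertices can be maintained with worst-case update and query time $\tO(n^{12/13})$, by a randomized algorithm whose answers are correct with high probability against an oblivious adversary.
\end{theorem}

Like the original proof, ours cites~\cite{dVC25} for $\lambda_G<n^{1/13}$.
For the remaining range it uses segment trees and three classical static tools that the original also needs: sparse certificates, Karger's tree packing, and heavy-light decomposition.
Three parts of the original argument disappear.
\begin{itemize}
\item The algorithm of~\cite{MN20}, its search for interested pairs, and its range-searching oracle are replaced by one claim about rectangles (Claim~\ref{clm:rect}).
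\item The dynamic cutset structure and the dynamic forest packings are replaced by periodic calls to a static linear-time algorithm (Claim~\ref{clm:chain}).
\item There are no epochs whose lengths follow $\lambda_G$, and no switching between contractions as the minimum degree changes.
We contract at one fixed threshold, and the contraction has to preserve only an exact minimum cut.
\end{itemize}

Our proof passes through multigraphs, and so yields a second result.

\begin{theorem}\label{thm:multi}
The edge connectivity of a fully dynamic unweighted multigraph with $n$ vertices and $\poly(n)$ edges can be maintained with worst-case update and query time $\tO(n)$, by a randomized algorithm whose answers are correct with high probability against an oblivious adversary.
\end{theorem}

For comparison, the multigraph algorithm of~\cite{KK26b} takes time $\tO(n^{3/2})$ but is deterministic.
We do not reprove the deterministic results of that paper, or its better bounds for large minimum degree.

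\subsection{Related Work}

\paragraph{Low connectivity.}
El-Hayek, Henzinger, Lolck and Zheng~\cite{EHLZ26} recently obtained amortized update time $n^{O(\sqrt\varepsilon)}$ when $\lambda_G\le n^{\varepsilon}$.
This is faster than Theorem~\ref{thm:main} for small $\varepsilon$, but it is not a worst-case bound.

\paragraph{Origins of the techniques.}
From~\cite{KK26b} we take the split at $n^{1/13}$, and the plan of contracting the graph, sparsifying it, and reusing one tree packing for $\Theta(\lambda_G)$ updates.
Star contraction and its analysis are due to Apers et al.~\cite{AEG+22}, and its dynamic form (Lemma~\ref{lem:star}) is essentially from~\cite{KK26a}.
The passage from expected to worst-case time (Lemma~\ref{lem:boost}) is the method of Bernstein, Forster and Henzinger~\cite{BFH21}, and a similar device appears in~\cite{KK26a}.
We prove both lemmas in full.
The heavy-light numbering of $2$-respecting cuts follows the static algorithm of Bhardwaj, Molina Lovett and Sandlund~\cite{BLS20}.
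Our strips are a simple case of the decomposition of Overmars and Yap~\cite{OY91} for Klee's measure problem; see also~\cite{LR21}.
Our chain of certificates combines the nested certificates of~\cite{EGIN97} with the rebuilding schedule of Bentley and Saxe~\cite{BS80}.

\section{Technical Overview}\label{sec:overview}

This section states the steps of the proof and derives both theorems from them.
Most of the time we settle for a weak guarantee, namely expected running time and a constant probability of success.

\begin{definition}[Estimator]\label{def:est}
An \emph{estimator with cost $\alpha$ and threshold $\tau$} is a randomized algorithm that is initialized in polynomial time on an edgeless graph $G$, and maintains a number $\hat\lambda$, possibly $\infty$, as $G$ is updated.
For every fixed update sequence and every update in it,
\begin{enumerate}
\item the expected time spent on this update is at most $\alpha$;
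\item after the update, $\hat\lambda\ge\lambda_G$ with probability $1$; and
\item if $\lambda_G\ge\tau$ after the update, then $\hat\lambda=\lambda_G$ with probability at least an absolute constant $p>0$.
\end{enumerate}
\end{definition}

The core of the paper is an estimator for multigraphs whose cost is nearly linear in the number of vertices.

\begin{theorem}\label{thm:est}
Multigraphs with $N$ vertices and at most $M$ edges have an estimator with cost $N\polylog(NM)$ and threshold $0$.
\end{theorem}

Here is the idea; the proof is in Section~\ref{sec:multi}.
A cut \emph{$2$-respects} a tree if at most two tree edges cross it.
Suppose that the connectivity is about $40k$.
Then a certificate with $O(kN)$ edges retains all cuts that can become minimum during the next $k$ updates.
These cuts are nearly minimum already, so each of them is likely to $2$-respect a tree in Karger's packing of the certificate.
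We can afford to recompute the certificate and the trees every $k$ updates, and in between we use the following lemma.

\begin{lemma}\label{lem:tree}
Let $H$ be a multigraph with $N$ vertices and $O(kN)$ edges, and let $T$ be a fixed tree on the same vertices.
After $\tO(kN)$ preprocessing time, the smallest value in $H$ of a cut that $2$-respects $T$ can be maintained deterministically through $k$ updates to $H$, in $\tO(N)$ time per update.
\end{lemma}

The certificate itself must be computed without reading the whole graph.
We run the scheme for all powers of two $k$ at once, and compute the certificate for $k$ from the one for $2k$, which also has only $O(kN)$ edges.
This has the further benefit that we never need to know the connectivity.

\paragraph{Additional tools.}
The first tool reduces the number of vertices of a simple graph, and is proved in Section~\ref{sec:star}.
We write $\delta_G$ for the minimum degree of $G$.

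\begin{lemma}\label{lem:star}
Given a dynamic simple graph $G$ on $n$ vertices and $1\le\tau\le n$, one can maintain a random multigraph $K$ with $N=O(n\log n/\tau)$ vertices and at most $n^2$ edges as follows.
Each update in a fixed sequence takes $O(\log n)$ expected time and causes $O(1)$ updates to $K$ in expectation.
After it, $\lambda_K\ge\lambda_G$ always, and if $\tau\le\lambda_G<\delta_G$ then $\lambda_K=\lambda_G$ with probability $\Omega(1)$.
\end{lemma}

The second tool removes both weaknesses of an estimator at once, and is proved in Section~\ref{sec:boost}.

\begin{lemma}\label{lem:boost}
An estimator with cost $\alpha$ and threshold $\tau$, for graphs with $n$ vertices and $\poly(n)$ edges, yields an algorithm with worst-case update time $O(\alpha\log^2n)$ and query time $O(1)$.
Each query made when $\lambda_G\ge\tau$ returns $\lambda_G$ with high probability against an oblivious adversary.
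\end{lemma}

\subsection{Edge Connectivity in Simple Graphs}

Small connectivity is handled by the following result.

\begin{theorem}[\cite{dVC25}]\label{thm:small}
If the edge connectivity of a fully dynamic $n$-vertex graph never exceeds a given bound $\lambda_{\max}$, then it can be maintained deterministically with worst-case update time $\tO(\lambda_{\max}^{5.5}\sqrt n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=\lceil n^{1/13}\rceil$.
Form $G^+$ from $G$ by adding $\tau$ new vertices that make a clique together with one fixed vertex of $G$.
Every cut of $G^+$ splits $G$ or the clique, and a cut of either one extends to $G^+$ at no extra cost.
Hence $\lambda_{G^+}=\min\{\lambda_G,\tau\}$, and Theorem~\ref{thm:small} maintains this value in time $\tO(\tau^{5.5}\sqrt n)=\tO(n^{12/13})$.
Whenever it is less than $\tau$, it is our answer.

In parallel, maintain $K$ by Lemma~\ref{lem:star}, run the estimator of Theorem~\ref{thm:est} on $K$ with independent randomness, and keep the degrees of $G$ in a heap.
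Let $\hat\lambda$ be the smaller of $\delta_G$ and the estimate for $K$.
Conditioned on the randomness of Lemma~\ref{lem:star}, the updates to $K$ form a fixed sequence, so each update to $G$ takes expected time $\tO(N)=\tO(n^{12/13})$.
We always have $\hat\lambda\ge\lambda_G$.
Equality is certain if $\lambda_G=\delta_G$, and has probability $\Omega(1)$ if $\tau\le\lambda_G<\delta_G$.
This is therefore an estimator for $G$ with cost $\tO(n^{12/13})$ and threshold $\tau$, and Lemma~\ref{lem:boost} supplies the answer whenever $\lambda_{G^+}=\tau$.
\end{proof}

\subsection{Edge Connectivity in Multigraphs}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Apply Lemma~\ref{lem:boost} to the estimator of Theorem~\ref{thm:est}.
\end{proof}

\subsection{Future Work}

Our proof handles connectivity at least $\tau$ in time $\tO(n/\tau)$, for any $\tau$.
The exponent $12/13$ comes only from balancing this against Theorem~\ref{thm:small}, which is now by far the most involved ingredient.
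Is there an equally elementary algorithm with sublinear worst-case time for small connectivity?

\section{Preliminaries}\label{sec:prelim}

All graphs are undirected and unweighted, have at least two vertices, and have no loops.
Parallel edges are treated as distinct objects.
A \emph{cut} is a nonempty proper subset $S$ of the vertices, and its \emph{value} $\cut_G(S)$ is the number of edges with exactly one endpoint in $S$.
\emph{With high probability} means with probability at least $1-n^{-c}$ for any desired constant $c$, and an \emph{oblivious} adversary fixes the updates in advance.
Drawing a uniformly random integer from a polynomial range counts as one operation.

\paragraph{Certificates and tree packings.}
We use two static algorithms.
In both, $H$ is a multigraph with $N$ vertices and $m$ edges.

\begin{theorem}[\cite{NI92}]\label{thm:ni}
Given $H$ and an integer $r\ge1$, one can compute in $O(m+N)$ time a spanning subgraph $H'$, called an \emph{$r$-certificate}, that has at most $rN$ edges and satisfies $\cut_{H'}(S)\ge\min\{\cut_H(S),r\}$ for every cut $S$.
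\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{Kar00}, \cite[Theorem 24]{AL21}; see also \cite{AGL22}}]\label{thm:pack}
Given a connected $H$, a randomized algorithm computes $O(\log N)$ spanning trees in $\tO(m)$ time, such that each cut of value at most $\frac{17}{16}\lambda_H$ $2$-respects one of them with probability at least $1/2$.
\end{theorem}

\paragraph{Heavy-light numbering.}
The edges of an $N$-vertex tree can be numbered $1,\dots,N-1$ in linear time so that every path in the tree is a union of $O(\log N)$ disjoint intervals, which can be listed in $\polylog N$ time from its endpoints.
It suffices to number the edges of each heavy path consecutively~\cite{ST83}.

\paragraph{Segment trees.}
A segment tree on an array of $N$ numbers is built in $O(N)$ time.
It can add a number to all entries of an interval, or report the smallest entry, in $O(\log N)$ time.

\section{Dynamic Minimum Cut in Multigraphs}\label{sec:multi}

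Section~\ref{sec:rect} gives a data structure for matrices, Section~\ref{sec:tree} deduces Lemma~\ref{lem:tree} from it, and Section~\ref{sec:together} proves Theorem~\ref{thm:est}.

\subsection{Sums of Rectangles}\label{sec:rect}

A \emph{rectangle} of weight $w$ is a matrix that equals $w$ on the product of an interval of rows and an interval of columns, and is zero elsewhere.
The weight may be negative.

\begin{claim}\label{clm:rect}
Let $A$ be an $N\times N$ matrix given as a sum of at most $qN$ rectangles, for an integer $q\ge1$.
After $O(qN\log N)$ preprocessing time, the smallest entry of $A$ can be maintained while $q$ more rectangles are added, in $O(N\log N)$ time per addition.
\end{claim}

\begin{proof}
We partition the rows into intervals called \emph{strips}.
A rectangle is \emph{full} in a strip if it meets all rows of the strip, and \emph{partial} if it meets some but not all.
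In the latter case its top or bottom side lies strictly inside the strip, so a rectangle is partial in at most two strips.

If $q\ge N$, make each row a strip.
Otherwise sort the at most $2qN$ top and bottom sides of the given rectangles by height, and split the matrix along every $N$-th one, which leaves fewer than $N$ sides strictly inside each strip.
In both cases there are $O(\min\{q,N\})$ strips, and each has at most $2N$ partial rectangles, even after the $q$ additions.

For a strip $J$, let $f_J(y)$ be the total weight of its full rectangles that meet column $y$.
Let $B_J$ be the sum of its partial rectangles, and let $b_J(y)=\min_{x\in J}B_J[x,y]$.
Then
\[
  \min_{x\in J}A[x,y]=f_J(y)+b_J(y).
\]
We store the array $f_J+b_J$ in one segment tree per strip.
The smallest entry of $A$ is the least of the minima of these trees.

The array $b_J$ can be computed from scratch in $O(N\log N)$ time.
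Sweep the columns from left to right, keeping the current column of $B_J$, restricted to $J$, in a temporary segment tree.
Each partial rectangle causes two interval additions, and each column causes one minimum query.
The arrays $f_J$ are initialized together.
They form a table with $O(qN)$ entries, to which each rectangle contributes its weight on consecutive strips and consecutive columns.
Recording this weight with alternating signs at four corners, and then taking two-dimensional prefix sums, fills the table in $O(qN)$ time.
This gives the preprocessing bound.

To add a rectangle, perform one interval addition in each of the at most $N$ strips where it is full.
In the at most two strips where it is partial, recompute $b_J$ and adjust each of the $N$ stored entries by the change in $b_J$.
Both steps take $O(N\log N)$ time.
\end{proof}

\subsection{Cuts That 2-Respect a Fixed Tree}\label{sec:tree}

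\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Give the edges of $T$ their heavy-light numbers $1,\dots,N-1$, and let $N$ be a dummy index that lies on no path.
For distinct $x,y\in[N]$, there is exactly one cut $S_{xy}$, up to complementation, whose crossing tree edges are $\{x,y\}\setminus\{N\}$.
These are all the cuts that $2$-respect $T$.

For an edge $e$ of $H$, let $P_e\subseteq[N]$ be the path in $T$ between its endpoints, and let $\bar P_e=[N]\setminus P_e$.
The path changes sides at each crossing tree edge, so $e$ crosses $S_{xy}$ if and only if exactly one of $x,y$ lies in $P_e$.
Therefore the matrix
\[
  A=W\cdot I+\sum_{e\in E(H)}\bigl(\mathbf 1_{P_e\times\bar P_e}+\mathbf 1_{\bar P_e\times P_e}\bigr)
\]
satisfies $A[x,y]=\cut_H(S_{xy})$ for all $x\ne y$.
Here $I$ is the identity matrix and $W$ exceeds the initial number of edges by $k+1$, so the smallest entry of $A$ is never on the diagonal.

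Both $P_e$ and $\bar P_e$ consist of $O(\log N)$ intervals, so the term of $e$ is a sum of $O(\log^2N)$ rectangles.
The diagonal is a sum of $N$ rectangles.
Thus $A$ starts as a sum of $O(kN\log^2N)$ rectangles, and each update adds $O(\log^2N)$ rectangles of weight $\pm1$.
Apply Claim~\ref{clm:rect} with $q=O(k\log^2N)$.
\end{proof}

The proof does not require $T$ to be a subgraph of $H$, so deleting a tree edge from $H$ needs no special treatment.

\subsection{Putting It Together: A Chain of Certificates}\label{sec:together}

We now describe the estimator of Theorem~\ref{thm:est} for a dynamic multigraph $K$.
Let $L$ be the least power of two with $L\ge M$.
There is a \emph{level} for each $k\in\{1,2,4,\dots,L\}$.
It holds a spanning subgraph $H_k$ of $K$ and a set of trees, each with a structure of Lemma~\ref{lem:tree} on $H_k$.
Initially there are no edges and no trees.
We write $H_{2L}$ for $K$ itself, and keep a counter modulo $L$ whose initial value is uniformly random.
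An update to $K$ is processed as follows.

\begin{enumerate}
\item Apply the update to every $H_k$ and to its structures. A level ignores the deletion of an edge that it does not hold.
\item Increment the counter, and \emph{rebuild} every level $k$ that divides it, in decreasing order.
To rebuild, discard the trees of the level and replace $H_k$ by a $100k$-certificate of $H_{2k}$.
If the new $H_k$ is connected, compute its trees by Theorem~\ref{thm:pack} and build their structures.
\item If $H_1$ is disconnected, set $\hat\lambda=0$.
Otherwise, \emph{accept} a value reported by a structure of level $k$ if it is less than $80k$, and let $\hat\lambda$ be the smallest accepted value ($\infty$ if there is none).
\end{enumerate}

Let $a_k$ be the number of updates since level $k$ was last rebuilt or initialized.
Then $a_k\le k$ at all times, and $a_k\le k-1$ in Step 3.

\begin{claim}\label{clm:chain}
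Every level $k$ and every cut $S$ satisfy $\cut_{H_k}(S)\ge\min\{\cut_K(S),\,100k-a_k\}$.
\end{claim}

\begin{proof}
The inequality holds initially, and we check that each operation preserves it.
An update to an edge that does not cross $S$ leaves the left side unchanged and does not raise the right side.
Inserting a crossing edge raises the left side by one and the right side by at most one.
Deleting a crossing edge lowers the left side by at most one and the right side by exactly one.
Finally, when level $k$ is rebuilt we have $\cut_{H_{2k}}(S)\ge\min\{\cut_K(S),198k\}$, by the inequality for level $2k$ or because $H_{2k}=K$.
The certificate then satisfies $\cut_{H_k}(S)\ge\min\{\cut_K(S),100k\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
We verify the three conditions of Definition~\ref{def:est}.

\emph{Time.}
Each level $k$ holds at most $100kN+k$ edges, and $H_{2L}$ has at most $L$ edges.
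Rebuilding level $k$ therefore takes $\tO(kN)$ time, by Theorems~\ref{thm:ni} and~\ref{thm:pack} and Lemma~\ref{lem:tree}.
At any given update this happens with probability $1/k$, since the counter is uniform.
Each structure of level $k$ receives at most $k$ updates, which take $\tO(N)$ time each.
Summing over the $O(\log M)$ levels gives expected time $N\polylog(NM)$.

\emph{The estimate is never too small.}
By Claim~\ref{clm:chain} and $H_k\subseteq K$, a cut with $\cut_{H_k}(S)<80k$ has $\cut_{H_k}(S)=\cut_K(S)$.
So every accepted value is the value of a cut in $K$, and $H_1$ is disconnected exactly when $K$ is.
This also settles the case $\lambda_K=0$.

\emph{The estimate is exact with probability at least $1/2$.}
Let $\lambda=\lambda_K\ge1$, and fix a minimum cut $S$ of $K$ and the initial value of the counter.
Let $k$ be the smallest level with $\lambda<80k$, which exists because $\lambda\le M\le L$.
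Then $a:=a_k\le\lambda/40$, since either $k=1$ and $a=0$, or $\lambda\ge40k$.
Let $H'$ be the graph $H_k$ as it was $a$ updates ago, when its age $a_k$ was zero.
Since then every cut value in $K$ has changed by at most $a$.
Claim~\ref{clm:chain} at that moment, and the fact that $H'$ was then a subgraph of $K$, give
\[
  \lambda_{H'}\ge\lambda-a>0
  \qquad\text{and}\qquad
  \cut_{H'}(S)\le\lambda+a\le\tfrac{41}{39}(\lambda-a)\le\tfrac{17}{16}\lambda_{H'}.
\]
Hence $H'$ is connected, so it came from a rebuild and the current trees of level $k$ were computed for it.
Neither $H'$ nor $S$ depends on the coins used for these trees.
By Theorem~\ref{thm:pack}, with probability at least $1/2$ the cut $S$ $2$-respects one of them.
The structure of that tree reports a value of at most $\cut_{H_k}(S)\le\lambda<80k$, which is accepted, and so $\hat\lambda=\lambda$.
\end{proof}

\section{Dynamic Star Contraction}\label{sec:star}

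\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $N=\lceil200\,n\ln n/\tau\rceil$.
If $N\ge n$, take $K=G$.
Otherwise pick, once and for all, a uniformly random set $R$ of $N$ vertices, and give every vertex $v$ a \emph{center} $c(v)\in R$ as follows.
A vertex of $R$ is its own center.
A vertex outside $R$ \emph{chooses} a uniformly random neighbor in $R$ as its center; if it has no such neighbor, it makes no choice and is assigned a fixed default vertex of $R$.
The multigraph $K$ has vertex set $R$ and one edge $c(u)c(v)$ for each edge $uv$ of $G$ with $c(u)\ne c(v)$.
The preimage of a cut of $K$ is a cut of $G$ with the same value, so $\lambda_K\ge\lambda_G$.

\emph{Updates.}
When $v\notin R$ gains a neighbor in $R$ and now has $s$ of them, it switches to the new one with probability $1/s$.
When it loses its chosen neighbor, it chooses afresh.
Conditioned on $R$, the choices thus remain uniform and independent.
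The distribution of $R$ is symmetric in the neighbors of $v$, so at any fixed time every neighbor $u$ satisfies
\begin{equation}\label{eq:sym}
  \Pr[v\text{ chooses }u]\le1/\deg(v).
\end{equation}
An update to an edge $uv$ can change only the centers of $u$ and $v$.
It changes $c(v)$ only if $v$ chooses $u$ in whichever of the old and new graphs contains $uv$.
In that case we move the edges of $v$, using at most $2\deg(v)$ updates to $K$, where the degree is taken in the same graph.
By~\eqref{eq:sym}, the expected number of updates to $K$ is at most $1+2+2$.
With neighbor lists stored in balanced search trees, the expected time is $O(\log n)$.

\emph{Preserving a minimum cut.}
Suppose that $\tau\le\lambda_G<\delta_G$, and fix a minimum cut $S$.
Neither of its sides is a single vertex.
Hence every vertex has at most half of its neighbors on the opposite side, as otherwise moving it across would give a smaller cut.
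Let $x_v$ be the probability, conditioned on $R$, that $v$ chooses a neighbor on the opposite side.
By~\eqref{eq:sym}, $\mathbb E\sum_vx_v\le2\lambda_G/\delta_G\le2$, so $\sum_vx_v\le4$ with probability at least $1/2$.

Next fix $v$, and let $\mu=\deg(v)N/n\ge200\ln n$.
The expected number of its neighbors in $R$ is at least $\mu/2$ on its own side, and at most $\mu/2$ on the opposite side.
Chernoff bounds, which also hold for sampling without replacement~\cite{Hoe63}, show that these numbers are at least $\mu/3$ and at most $2\mu/3$ respectively, except with probability $2e^{-\mu/54}\le2n^{-3}$.
When both bounds hold, $v$ has a neighbor in $R$ and $x_v\le2/3$.

With probability at least $1/2-2n^{-2}\ge1/4$, the set $R$ satisfies $\sum_vx_v\le4$ and these bounds for every $v$.
Conditioned on such an $R$, the probability that every vertex is on the same side as its center is
\[
  \prod_v(1-x_v)\ge\exp\Bigl(-2\sum_vx_v\Bigr)\ge e^{-8},
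\]
because $1-x\ge e^{-2x}$ on $[0,2/3]$.
In that event $S\cap R$ is a cut of $K$ with preimage $S$, so $\lambda_K=\lambda_G$.
\end{proof}

\section{Worst-Case Update Time}\label{sec:boost}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
First suppose that there are at most $2^\ell$ updates, where $\ell=O(\log n)$.
Run $O(\log n)$ independent copies of the estimator, each with its own copy of the graph and a queue of pending updates.
When an update arrives, append it to every queue, and let each copy work on its queue for $\beta=\lceil4\alpha(\ell+1)/p\rceil$ steps.
Call a copy \emph{late} if it has not finished its queue.
Store, as the answer to queries, the smallest estimate among the copies that are not late ($\infty$ if all are late).
This takes $O(\alpha\log^2n)$ time, and the answer is never below $\lambda_G$.

Pausing a copy does not affect what it computes, or how many steps it needs for each update.
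Suppose that a copy is late after update $t$, and let $s<t$ be the last time, possibly $0$, at which it was not late.
It has worked without rest since then, so updates $s+1,\dots,t$ need more than $\beta(t-s)$ steps in total.
Choose $i\in\{0,\dots,\ell\}$ with $2^{i-1}<t-s\le2^i$.
Then the last $\min\{2^i,t\}$ updates need more than $\beta2^{i-1}$ steps.
For each fixed $i$ they need at most $\alpha2^i$ steps in expectation, so by Markov's inequality this has probability at most $2\alpha/\beta$.
Summing over $i$, the copy is late with probability at most $p/2$.
Thus, if $\lambda_G\ge\tau$, each copy is exact and not late with probability at least $p-p/2$, and with high probability this holds for at least one copy.

Longer sequences are handled by restarting.
Let $Q=\poly(n)$ bound both the number of edges and the initialization time of the algorithm above, and divide the sequence into periods of $2Q$ updates.
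During each period, prepare a new instance.
Spread its initialization over the first $Q$ updates.
During each of the next $Q$ updates, pass it one current edge that it lacks, if there is one, and also forward the update unless it deletes an edge that the instance lacks.
The new instance then holds the whole graph, and it answers queries during the following period.
The instance for the first period is given the initial graph during preprocessing.
At most two instances run at a time, and each receives a fixed sequence of at most $4Q$ updates, so the analysis above applies.
\end{proof}

\end{document}
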